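# Limit cycles of classical Liénard systems: multiplicity in degree five and new lower bounds in all higher degrees

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $N_F(\varepsilon,\lambda)$ be the number of limit cycles of
$$\dot x=y-F(x),\qquad \dot y=-\varepsilon(x-\lambda),\qquad \varepsilon>0, \tag{1}$$
where $F$ is a real polynomial. Translation and rescaling turn (1) into the classical Liénard system ($\varepsilon=1$, $\lambda=0$) with polynomial $(F(x+\lambda)-F(\lambda))/\sqrt\varepsilon$. Following [1], put
$$L(n)=\sup_{\deg F=n}N_F(1,0),\qquad B(n)=\sup_{\deg F=n}\ \limsup_{(\varepsilon,\lambda)\to(0^+,0)}N_F(\varepsilon,\lambda)\le L(n).$$

**Known upper bounds.** Li and Llibre [4] proved $L(4)=1$. Extending work of Li and Lu [5], Chen, Chen and Xiao [1] proved that a fixed quintic $F$ gives at most two limit cycles counted with multiplicity, *provided $\varepsilon<\varepsilon_0(F)$*. A preprint of OpenAI [2] obtains $L(5)=2$ with no smallness assumption, but *counts every cycle once*. Cao, Chen and Tang [3] use the same comparison method for generalized Liénard systems. Their uniqueness criteria include hyperbolicity, but their convexity criterion for two cycles again counts each cycle once.

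**Known lower bounds.** After Dumortier, Panazzolo and Roussarie [6], De Maesschalck and Dumortier [7] proved $L(6)\ge4$. De Maesschalck and Huzak [8] proved $L(n)\ge n-2$ for $n\ge6$. These are the best bounds I know of, and they are the ones reported in [2,3]. Determining $B(n)$ for $n\ge6$ is posed as an open problem in [1].

Our first result removes the slow–fast hypothesis from the main theorem of [1]. It also contains the upper bound of [2].

**Theorem 1.** *Let $\deg F\le5$. For every $\varepsilon>0$ and every $\lambda\in\mathbb R$, system (1) has at most two limit cycles counted with multiplicity. In particular, a nonhyperbolic limit cycle is the only periodic orbit and has multiplicity exactly two.*

Our second result improves the lower bound $n-2$ in every degree $n\ge6$, and triples its growth rate.

**Theorem 2.**

*(a) Let $F=\frac13x^6-3x^4+8x^2+\delta(x^5-\sigma x^3)$, where first $\sigma>0$ and then $\delta>0$ are fixed sufficiently small. For every small $\varepsilon$ there is $\lambda=O(\varepsilon)$ with $N_F(\varepsilon,\lambda)\ge6$. Hence $L(6)\ge B(6)\ge6$.*

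*(b) If $k\ge1$ and $n\ge4k+3$, then $B(n)\ge8k+1$. Hence $L(7)\ge B(7)\ge9$, and $B(n)\ge2n-11$.*

*(c) If $k\ge1$ and $n\ge4k+7$, then $L(n)\ge12k+2$. Hence $L(n)\ge3n-28$.*

The exact values for $n\ge6$ remain open.

**Methods and credit.** Theorem 1 refines the method of [2]. The arch coordinates, the quadratic fit and its transport, the use of a Schwarzian identity, and the shape conditions come from there. Multiplicity is controlled by a strict derivative inequality that holds up to the singular axis, Lemma 5(i). I prove every step needed, so no result of [1–3] is assumed.

Theorem 2 uses slow divergence integrals and one or two breaking parameters, as in [6–9]. Two further mechanisms give the extra cycles. Wells of $F$ create jumps, and hence extra sign changes, in the relevant integral. A distant barrier makes the cycles pass through the same sign changes a second time.

Apart from the notation of Section 2, symbols in Section 3 are independent of those in Sections 4–5.

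## 2. Arches

Take $\lambda=0$ and $F(0)=0$. In the half-plane $\pm x>0$ put $u=x^2/2$, and define the *profile* $\varphi(u)=\varphi_\pm(u)=F(\pm\sqrt{2u})$. Write $f=\varphi'$. Orbits satisfy
$$\varepsilon\,du/dy=\varphi(u)-y. \tag{2}$$
We also use (2) for quadratic profiles defined on all of $\mathbb R$.

At a critical point of $u$ we have $\varepsilon u''=-1$. So the solution through $(y,u)=(\varphi(t),t)$ is an *arch* with peak $t$. It descends on both sides and meets each level $h<t$ at heights $\varphi(h)-a$ and $\varphi(h)+b$. The variational equation gives
$$aa_t=\varepsilon\exp\Big(-\frac1\varepsilon\int_{\varphi(h)-a}^{\varphi(t)}f(u)\,dy\Big),\qquad bb_t=\varepsilon\exp\Big(\frac1\varepsilon\int_{\varphi(t)}^{\varphi(h)+b}f(u)\,dy\Big). \tag{3}$$
For $h>0$ we have $a,b>0$. At $h=0$ we keep only the peaks for which $a,b>0$; the other arches tend to the equilibrium. The retained peaks form an open ray, if there are any. On it, $a$ and $b$ are analytic in $(\sqrt h,t)$ up to $h=0$, by transversality to the lines $x=\text{const}$.

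From now on a dot means $-\partial_h$ at fixed $t$. Then
$$\dot a=\varepsilon/a-f(h),\qquad \dot b=\varepsilon/b+f(h). \tag{4}$$
Put $r=(a+b)/2$ and $M=(b-a)/2$. We have $r_t>0$, and (4) gives $r^2\ge2\varepsilon(t-h)$. So $M$ is a function $M(h,r)$, with $|M|<r$ and $|M_r|<1$.

A periodic orbit consists of a right arch and a left arch with the same $(a,b)$ at level $0$. Periodic orbits therefore correspond to zeros of the analytic function
$$\Delta(r)=M_+(0,r)-M_-(0,r).$$
Its domain is an interval, equal to $(0,\infty)$ when the equilibrium is a focus. The order of a zero is the order of contact of the two half-return maps $a\mapsto b$. This is the multiplicity of the cycle.

## 3. Proof of Theorem 1

Take $\varepsilon=1$. Write
$$q=ab,\quad d=b-a,\quad \alpha=1/a,\quad \beta=1/b,\quad N=M_r,\quad \ell=\log\frac{b_t}{a_t}=\log\frac{1+N}{1-N}.$$
By (4),
$$\dot r=r/q,\qquad \dot M=f(h)-M/q,\qquad \dot\ell=\alpha^2-\beta^2. \tag{5}$$

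Along an arch let $\omega=\exp(-\int f\,dy)$, with values $\omega_1,\omega_2$ at the lower and upper ends. Since $(\omega u')'=-\omega$, we have $\int\omega\,dy=a\omega_1+b\omega_2$. Linearizing (2) at fixed $h,r$, with $\delta\varphi(h)=0$, therefore gives
$$\delta M=\langle\delta\varphi\rangle:=\int\omega\,\delta\varphi(u)\,dy\Big/\int\omega\,dy. \tag{6}$$

We also use the following comparison.

**(C)** *If $\varphi$ and a quadratic profile $\psi$ have the same $(r,M)$ at level $h$, then $f-\psi'$ is not positive throughout $(h,\infty)$.*

Otherwise, normalize $\varphi(h)=\psi(h)$. The difference $v$ of the two arches vanishes at both ends, yet satisfies $v'=(\text{bounded})\,v+(\text{positive})$. This is impossible.

### 3.1 Quadratic profiles

Let $H(\mu,\kappa,r)$ be $M(0,r)$ for the profile $\mu u+\kappa u^2/2$. Reflection and scaling give
$$H(-\mu,-\kappa,r)=-H(\mu,\kappa,r),\qquad H(\mu,\kappa,r)=rH(\mu r,\kappa r^3,1).$$
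By (6), $P=H_\mu=\langle u\rangle$ and $Q=H_\kappa=\langle u^2/2\rangle$ are positive, and $2Q\ge P^2$. For the zero profile,
$$\langle u\rangle=r^2/3,\qquad\langle u^2/2\rangle=r^4/15,\qquad\langle u^3/6\rangle=r^6/105. \tag{7}$$
Hence $H=r^2(\mu/3+O(r))$, $P=r^2(1/3+O(r))$ and $Q=r^4(1/15+O(r))$, with smooth remainders.

Primes on endpoint quantities denote $\partial_r$, so $a'=1-N$ and $b'=1+N$. Lowering the base along an arch gives $\dot\mu=-\kappa$. Thus (5) and the scaling identity yield
$$X:=\frac{rN+H}{q}=\mu+\kappa P,\qquad Y:=rN-H=\mu P+3\kappa Q. \tag{8}$$
Differentiating the first identity in $\mu$ and in $\kappa$ gives
$$\dot P=1-\Gamma P,\qquad \dot Q=P-\Gamma Q,\qquad \Gamma=\frac{1+2HX}q=\frac{b'\alpha^2+a'\beta^2}2. \tag{9}$$
Put $\xi=\ell'-2d/q$ and $Z=ra'b'/(2q)>0$. Using $N'=a'b'\ell'/2$ and $X=(b'\alpha-a'\beta)/2$, we find
$$X'=Z\xi,\qquad Y'=Zq\ell',\qquad \Gamma'=(\alpha-\beta)X'-2Z(\alpha^2+\beta^2). \tag{10}$$

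**Lemma 3.** *We have $P'>0$. The functions $s=Q'/P'$ and $c=sP-Q$ satisfy $s'\ge0$, $c>0$ and $s>0$.*

*Proof.* For small $r$, both $P'$ and $s'$ are positive, locally uniformly in $(\mu,\kappa)$. At a zero of $P_t$, (8)–(10) give $(P_t)^{\cdot}=-\Gamma_tP>0$. So $P_t$ has no first zero along an arch, and $P'>0$.

Since $c'=s'P$ and $c\to0$ as $r\to0$, it remains to prove $s'\ge0$. By symmetry and continuity, it suffices to prove $s'>0$ for $\kappa<0$. In that case $\xi<0$, because $X'=\kappa P'$. With $\tau=2/\xi<0$,
$$\mu/\kappa+3s=Y'/X'=q\ell'/\xi=q+\tau d. \tag{11}$$

*Step 1: a Schwarzian identity.* The substitution $u=-2\psi_y/(\kappa\psi)$ turns (2) into $\psi_{yy}=\mu\psi_y+\kappa y\psi/2$. Then $z=\psi_y$ satisfies
$$z_{yy}-(\mu+1/y)z_y+(\mu/y-\kappa y/2)z=0.$$
A ratio $\zeta$ of two independent solutions has Schwarzian derivative $-U(y)$, where
$$U(y)=W(y)/y^2,\qquad W(y)=\tfrac32-\mu y+\tfrac12\mu^2y^2+\kappa y^3.$$
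The ends of an arch are zeros of the same solution $z$, so $\zeta(-a)=\zeta(b)$. Taking Schwarzian derivatives in $r$ gives
$$\ell''+\tfrac12N\ell'^2=\Omega:=U(b)b'^2-U(-a)a'^2. \tag{12}$$

*Step 2: if $\mu>0$, $\ell'\le0$ and $\Omega=0$, then $\Omega'<0$.* Normalize $\omega(b)=1$ and put $\chi=\sqrt\omega$. Then
$$\chi_{yy}=(\mu^2/4+\kappa y/2)\chi,\qquad \chi(b)=1,\qquad\chi_y(b)=-\mu/2. \tag{13}$$
By (3), $\ell=\int f\,dy+\log(a/b)$. Rescale the peak parameter so that $u_t=1/\omega$ on the given arch. Then $b_t=1/b$, and
$$\ell_t=\mu(a_t+b_t)+\kappa\int\frac{dy}{\omega}+\frac{a_t}a-\frac{b_t}b>\frac{\mu b-1}{b^2}-|\kappa|\int\frac{dy}{\chi^2}.$$
Suppose $|\kappa|b^3\le\mu b(\mu b-1)/2$. Then $\chi$ is convex by (13), so $\chi\ge1+\mu(b-y)/2$ and $\int\chi^{-2}dy\le2/\mu$. This gives $\ell_t>0$, a contradiction.

The opposite inequality therefore holds, and it says $W(b)<(3-\mu b)/2$. Also $W(-a)>(3+\mu a)/2$. Since $\Omega=0$, it follows that $0<W(b)<W(-a)$ and $b'/b>a'/a$. Moreover
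$$yU_y/U=(-3+\mu y+\kappa y^3)/W$$
is less than $-2$ at $y=b$ and greater than $-2$ at $y=-a$. Hence
$$\Big(\log\frac{U(b)b'^2}{U(-a)a'^2}\Big)'<2\ell'-2b'/b+2a'/a<0,$$
which proves Step 2.

*Step 3: three cases.* Let $\mu>0$. Then $\ell'>0$ for small $r$. At the first zero of $\ell'$, if there is one, (12) gives $\Omega\le0$. By Step 2 and (12), both $\Omega$ and $\ell'$ are negative from then on. Thus $H$ starts with $H=H'=0$, is first convex, and is then possibly concave.

If $\mu\le0$, then $H<0$ because $P,Q>0$, and $rN=H+Y<0$. So one of the following always holds:

- (I) $d<0$ and $N<0$;
- (II) $d>0$, $N>0$ and $\ell'\ge0$;
- (III) $d\ge0$ on all of $(0,r]$, $\ell'<0$ and $\Omega<0$.

*Step 4: in case (III), $s'>0$.* Differentiating (11), and using (12) and $q'=2r-Nd$, gives
$$3\xi^2s'=2r\ell'^2-4\Big(\frac{q'}{q}d-N\Big)\ell'-2\Omega d.$$
Here $q'/q=a'/a+b'/b\ge2/b>1/r$. So it suffices to show $rN\le d$.

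Since $\xi<0$, we have $N'<(1-N^2)d/q$. Wherever $rN>d\ge0$ we also have $1-N^2<q/r^2$, and hence
$$(rN-d)'=rN'-N<d/r-N<0.$$
As $rN-d$ vanishes at $r=0$, it cannot become positive.

*Step 5: in cases (I) and (II), $s'=0$ implies $(\Gamma'/P')'>0$.* By (10), $\Gamma'/P'=\kappa J$, where $J=\alpha-\beta-\tau(\alpha^2+\beta^2)$. At $s'=0$, (11) gives $\tau'd=-q'-2N\tau$. Substitution yields
$$\tfrac12J'd=\alpha+\beta+\tau\big[(a'\alpha^3+b'\beta^3)d+N(\alpha^2+\beta^2)\big].$$
In case (I) the right side is positive, so $J'<0$. In case (II) we have $\tau\le-q/d$, so the right side is at most
$$\alpha+\beta-\frac{(1-N)\alpha^3+(1+N)\beta^3}{\alpha\beta}-N\frac{\alpha^2+\beta^2}{\alpha-\beta}.$$
For fixed $\alpha>\beta$, this is affine in $N$ and negative at $N=0$ and at $N=1$. Again $J'<0$, so $\kappa J'>0$.

*Step 6: conclusion.* By (9), $\dot s=1+c\,\Gamma'/P'$. Fix a quadratic profile with $\kappa<0$. Suppose that $s_t\le0$ somewhere in a triangle $h_0\le h<t\le t_0$. The set of such points is compact, since it avoids a neighborhood of the diagonal. Choose one with least $t$, and then with greatest $h$.

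At this point $s_t=c_t=0$, $c>0$ and $(s_t)^{\cdot}\le0$. Steps 4 and 5 give $(s_t)^{\cdot}=c\,(\Gamma'/P')'r_t>0$, a contradiction. ∎

**Lemma 4** (the quadratic fit of [2]). *For each $r>0$, the map $(\mu,\kappa)\mapsto(H,H_r)$ is a diffeomorphism of $\mathbb R^2$ onto $(-r,r)\times(-1,1)$.*

*Proof.* The Jacobian is $cP'>0$. By (8), $\kappa(3Q-P^2)=Y-XP$, and $3Q-P^2\ge P^2/2$. If $H$ stays in a compact subset of $(-r,r)$, then $X$ and $Y$ are bounded. It follows that
$$|\mu|=|X-\kappa P|\le C(1+\sqrt{|\kappa|}).$$
So for fixed $\kappa$, $H$ increases from $-r$ to $r$ as $\mu$ runs over $\mathbb R$. Each level set of $H$ is therefore a graph over the $\kappa$-axis. Along it, $dN/d\kappa=cP'/P>0$.

Let $\kappa\to+\infty$ along a level set, so that $a,b$ are fixed. Put $\nu=\frac12\sqrt{\mu^2+\kappa b}$. Then $|\mu|/(2\nu)\le1-\eta$ for some fixed $\eta>0$. By (13), $\chi\ge\eta\cosh\nu(b-y)$ on $[b/2,b]$. Thus $a\omega(-a)+b=\int\omega\to\infty$. Consequently $e^\ell=a\omega(-a)/b\to\infty$, that is, $N\to1$. By symmetry, $N\to-1$ as $\kappa\to-\infty$. ∎

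### 3.2 General profiles

For $\varphi=\varphi_\pm$, define $\mu(h,r)$ and $\kappa(h,r)$ by $(H,H_r)=(M,M_r)$. Put $w=f(h)-\mu$. Equations (5) for $\varphi$ and for its fitted quadratic differ only by the term $w$ in $\dot M$. Hence
$$P(\dot\mu+\kappa)+Q\dot\kappa=w,\qquad P'(\dot\mu+\kappa)+Q'\dot\kappa=0.$$
Solving,
$$\dot\mu=-\kappa+sw/c,\qquad\dot\kappa=-w/c. \tag{14}$$

Near a peak we have, with smooth remainders,
$$w=r^4\big(f''(h)/35+O(r)\big),\qquad \kappa=f'(h)+r^2\big(2f''(h)/7+O(r)\big). \tag{15}$$
To see this, write $\mu=f(h)+r^4\hat\mu$ and $\kappa=f'(h)+r^2\hat\kappa$. Scale $u-h$ by $r^2$ and $y-\varphi(h)$ by $r$. Both scaled profiles are $O(r)$, and their difference is $r^5(f''u^3/6-\hat\mu u-\hat\kappa u^2/2+O(r))$. By (6) and (7), the difference of their midpoints at half-width $z$ is $r^5$ times a smooth function, whose value at $r=0$ is
$$f''z^6/105-\hat\mu z^2/3-\hat\kappa z^4/15.$$
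The fit requires a double zero at $z=1$. The implicit function theorem now gives (15).

**Lemma 5.** *Let $K$ be a constant. The following hold wherever $M(0,r)$ is defined.*

*(i) If $f''>0$ on $(0,\infty)$, then $\kappa_r(0,r)>0$.*

*(ii) If $f'>K$ on $(0,\infty)$, then $\kappa(0,r)>K$.*

*(iii) If $((f-K)/u)'>0$ on $(0,\infty)$, then $\mu(0,r)<K$.*

*By reflection, reversing a hypothesis reverses its conclusion.*

*Proof.* Follow one arch from its peak down to $h=0$. The fitted parameters and their $t$-derivatives are continuous up to $h=0$.

(i) By (15), $w>0$ and $\kappa_t>0$ near the peak. At a first zero of $w$, (C) would give $\kappa>f'(h)$, and so $\dot w=\kappa-f'(h)>0$. This is impossible. Hence $w>0$ for $0<h<t$.

The identity $M_r=H_r$ gives $P\mu_t+Q\kappa_t=0$. Differentiating (14) in $t$ therefore gives
$$(\kappa_t)^{\cdot}=\Big[-\frac{Q}{Pc}+\frac w{c^2}\Big(c_\kappa-\frac QPc_\mu\Big)\Big]\kappa_t+\frac{wPs'r_t}{c^2}.$$
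The last term is nonnegative. The bracket is $O(1+|f(h)|)=O(h^{-1/2})$, so it is integrable at $h=0$. Thus $\kappa_t$ remains strictly positive at $h=0$.

(ii) Initially $\kappa>K$. Suppose it first equals $K$ at a level $h_0\ge0$. The difference between $f$ and the derivative of the quadratic fitted at $h_0$ is strictly increasing. By (C), it is bounded above by a negative constant just above $h_0$. So $w<0$ and $\dot\kappa>0$ there. This contradicts the choice of $h_0$.

(iii) Put $\nu=\mu-\kappa h$, so that $\dot\nu=(s+h)w/c$. Initially $\nu=f(t)-tf'(t)<K$. Suppose $\nu$ first equals $K$ at a level $h_0\ge0$. The quadratic fitted at $h_0$ has derivative $K+\kappa u$. By (C) and monotonicity, $(f(h)-K)/h<\kappa$ for $h$ just above $h_0$. There $w<K-\nu$, so $(K-\nu)^{\cdot}\ge-C(K-\nu)$. By Gronwall's inequality, $K-\nu$ cannot reach zero. ∎

**Proof of Theorem 1.** We have $\varphi_\pm=\psi\pm p$, where $\psi$ is quadratic and
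$$p=e_1u^{1/2}+e_3u^{3/2}+e_5u^{5/2}.$$
If $p=0$, then $\Delta\equiv0$ and there are no limit cycles. Assume $p\ne0$. Reversing time if necessary, assume $e_5\ge0$.

By the proof of Lemma 4, $H_r$ is a smooth function of $(r,H,\kappa)$ with positive $\kappa$-derivative. Hence
$$\Delta'=g_1\Delta+g_2(\kappa_+-\kappa_-),\qquad g_2>0, \tag{16}$$
with smooth $g_1,g_2$. There are four cases.

1. *$e_1,e_3\ge0$.* Then $p>0$. On a periodic orbit, $v=u_+-u_-$ would satisfy $v'=(\text{bounded})\,v+p(u_+)+p(u_-)$ and vanish at both ends. So there is no periodic orbit.

2. *$e_1\le0\le e_3$.* Then $p''>0$. Lemma 5(ii) gives $\kappa_+>\psi''>\kappa_-$. So $\Delta'>0$ at every zero, and $\Delta$ has at most one zero, which is simple.

3. *$e_1,e_3\le0$.* Then $(p'/u)'>0$. Lemma 5(iii) gives $\mu_+<\psi'(0)<\mu_-$. At a zero of $\Delta$ this forces $\kappa_+>\kappa_-$, because $P,Q>0$. We conclude as in case 2.

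4. *$e_3\le0\le e_1$.* Then $p'''=\frac38u^{-5/2}(e_1-e_3u+5e_5u^2)>0$. Lemma 5(i) gives $(\kappa_+-\kappa_-)'>0$. By (16), the derivative of $\Delta\exp(-\int g_1)$ has at most one zero, and that zero is simple. By Rolle's theorem, $\Delta$ has at most two zeros counted with multiplicity. ∎

## 4. A criterion for many limit cycles

Let $F(0)=F'(0)=0<F''(0)$. Consider polynomials $F_\varepsilon\to F$ of bounded degree, with $F_\varepsilon(0)=0$ and $F_\varepsilon'(0)=O(\varepsilon)$. For small $\varepsilon$, the origin is a focus of (1) with polynomial $F_\varepsilon$ and $\lambda=0$. Below, $a(t)$ and $b(t)$ are the level-zero data of this system, while $\varphi$ and $f$ belong to $F$.

Suppose $\varphi>0$ on $(0,T]$. For $0<t\le T$, let $m(t)=\max_{[0,t]}\varphi$, and let $v_t(y)$ be the largest root of $\varphi=y$ in $[0,t]$. Define
$$A(t)=\int_0^{\varphi(t)}f(v_t(y))\,dy,\qquad R(t)=-\int_{\varphi(t)}^{m(t)}f(v_t(y))\,dy.$$

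**Lemma 6.** *Let $0<s<t\le T$. As $\varepsilon\to0$, we have $b(t)\to m(t)$ and*
$$-\varepsilon\log\big(a(t)^2-a(s)^2\big)\to\min_{[s,t]}A,\qquad -\varepsilon\log\big(b(t)^2-b(s)^2\big)\to\min_{[s,t]}R.$$

*Proof.* The lower branch $y(u)$ of an arch is increasing and lies below $\varphi_\varepsilon$. So $y(u)\le y_*:=\min_{[u,t]}\varphi_\varepsilon$. Integrating $\varepsilon\,du/dy\ge y_*-y$ from $y(u)$ to $y_*$ gives
$$0\le\min_{[u,t]}\varphi_\varepsilon-y(u)\le\sqrt{2\varepsilon t}. \tag{17}$$
Likewise, the upper branch is within $\sqrt{2\varepsilon t}$ of $\max_{[u,t]}\varphi_\varepsilon$. So if the peaks $t_\varepsilon$ tend to $t$, then $a\to0$ and $b\to m(t)$. Also $u(y)\to v_t(y)$ for every regular value $y\in(0,m(t))$ other than $\varphi(t)$.

Now $f_\varepsilon=F_\varepsilon'(0)/x+f+o(1)$, uniformly on $(0,T]$. We check that the first term contributes $o(1)$ to the integrals in (3). Choose a small $c>0$ such that $|F_\varepsilon(x)|\le\sqrt\varepsilon|x|$ in the strip $|x|\le c\sqrt\varepsilon$. In this strip the polar angle of $(y,\sqrt\varepsilon x)$ turns at speed at least $\sqrt\varepsilon/2$. The two passages through the strip thus take time $O(\varepsilon^{-1/2})$, and contribute $O(\sqrt\varepsilon)$ to $\int dy/|x|$. The rest of the arch contributes $O(\varepsilon^{-1/2})$. Since $F_\varepsilon'(0)=O(\varepsilon)$, the claim follows.

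By dominated convergence, the two integrals in (3) tend to $A(t)$ and $-R(t)$. As $t_\varepsilon\to t$ was arbitrary, the limits are continuous and the convergence is locally uniform. Integrating (3) over $[s,t]$ proves the lemma. ∎

**Lemma 7.** *Suppose $\varphi_\pm>0$ on $(0,s_\pm]$. There are a constant $K$ and a neighborhood of $F$ with the following property for small $\varepsilon$. Let $\tilde F$ lie in this neighborhood, with $\tilde F(0)=0$ and $K\varepsilon\le|\tilde F'(0)|\le2K\varepsilon$. Then, for $\tilde F$, the difference $a_+(s_+)-a_-(s_-)$ has the sign of $-\tilde F'(0)$.*

*Proof.* We use a barrier similar to one in [1]. Write $\tilde F'=e+xQ(x)$, with $Q$ bounded below by a positive constant on a small fixed interval $[-x_0,x_0]$. On the lower right branch put $q=(\tilde F-y)/\varepsilon>0$ and $D=q-1/Q$. Then
$$D'=\frac{xQ}{\varepsilon q}D+\frac e\varepsilon-(1/Q)'.$$
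Take $K\ge1+\sup|(1/Q)'|$.

If $e\ge K\varepsilon$ and $D(0)\ge0$, then $D\ge x$. Hence $D'\ge cx^2/\varepsilon$ for some $c>0$. This contradicts the bound $\varepsilon q(x_0)=O(\sqrt\varepsilon)$, which follows from (17) when $x_0$ is small.

If $e\le-K\varepsilon$ and $D(0)\le0$, then $D\le-x$. Hence $D'\le-cx^2/\varepsilon$, which contradicts $q(x_0)>0$.

So $a_+-\varepsilon/Q(0)=\varepsilon D(0)$ has the sign of $-e$. Passing to the left half changes the sign of $e$ and preserves $Q(0)$. ∎

Call a pair of peaks $(t_+,t_-)$ *positive* if
$$a_+(t_+)\ge a_-(t_-)\quad\text{and}\quad b_+(t_+)\le b_-(t_-),$$
with at least one strict inequality. Call it *negative* if the reverse holds. For a positive pair with half-widths $r_\pm$, the difference $M_-(r_-)-M_+(r_+)$ is positive and at least $|r_+-r_-|$. Since $|M_r|<1$, this gives $\Delta(r_+)<0$. A negative pair gives $\Delta(r_+)>0$. As $\Delta$ is analytic, we obtain:

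**(P)** *If $N+1$ pairs have increasing $t_+$ and alternating signs, there are at least $N$ limit cycles. This lower bound persists under small perturbations of the polynomial.*

A *well* of $\varphi$ is a local maximum together with the next local minimum. Its *window* is the closed interval between their heights. Call $\varphi$ *simple* on $[0,T]$ if all its critical points are nondegenerate and form wells whose windows are disjoint, are ordered increasingly, and lie in $(0,\varphi(T))$. The *hidden interval* of a well ends at its minimum and starts at the earlier point of the same height.

For a simple profile put
$$V(y)=\int_0^yf(v_T(\eta))\,d\eta.$$
Equivalently, $V(y)$ is $\int f^2\,du$ over $[0,v_T(y)]$ with the hidden intervals removed. Define
$$V^*(y)=\begin{cases}V(y)&\text{if $y$ lies in no window},\\ V(C)&\text{if $y$ is interior to a window with lower end $C$}.\end{cases}$$

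Let $t$ be the smallest root of $\varphi=y$, and let $s\le T$ lie beyond $t$ and beyond all wells. Then
$$m(t)=y,\qquad \min_{[t,s]}A=V^*(y). \tag{18}$$
Indeed, put $C=\min_{[t,T]}\varphi$, so that $V^*(y)=V(C)$. For $t'\in[t,s]$, the integrand of $A(t')$ is nonnegative and agrees with that of $V$ below height $C$. So $A(t')\ge V(C)$, with equality where $\varphi(t')=C$.

**Proposition 8.** *Let $\varphi_\pm$ be simple on $[0,T]$. Suppose that $J=V_+^*-V_-^*$ has strictly alternating signs at heights $0<y_1<\dots<y_N$. Suppose also that these heights and all windows lie below $\min\varphi_\pm(T)$. Then for every small $\varepsilon$ there is $\lambda=O(\varepsilon)$ with $N_F(\varepsilon,\lambda)\ge N$.*

*Proof.* Put $y_i'=y_i+\eta\operatorname{sgn}J(y_i)$. Take $\eta>0$ so small that $V_+^*(y_i)-V_-^*(y_i')$ has the sign of $J(y_i)$. Let $t_{i,+}$ and $t_{i,-}$ be the smallest roots of $\varphi_+=y_i$ and $\varphi_-=y_i'$. Choose $s_\pm$ at heights above all these heights and all windows, so that $\varphi_-(s_-)-\varphi_+(s_+)$ has the sign of $-J(y_N)$.

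Apply Lemma 7 to $F(x+\lambda)-F(\lambda)$. By the intermediate value theorem, some $\lambda=O(\varepsilon)$ gives $a_+(s_+)=a_-(s_-)$.

Suppose $J(y_i)>0$. By Lemma 6 and (18), $a_+(t_{i,+})$ is closer to this common value than $a_-(t_{i,-})$ is, and both lie below it. Also $b_+(t_{i,+})\to y_i$ and $b_-(t_{i,-})\to y_i'>y_i$. So the pair is positive. Similarly it is negative if $J(y_i)<0$.

Finally, the pair $(s_+,s_-)$ has the sign of $-J(y_N)$. Apply (P). ∎

The hypotheses of Proposition 8 persist when a small term of higher degree is added to $F$. So it gives $B(n)\ge N$ for all $n\ge\deg F$.

## 5. Proof of Theorem 2

We use profiles $\varphi_\pm=\Phi\pm\delta p$, where $\Phi$ is a polynomial and $p$ is $u^{3/2}$ times a polynomial. These are the two profiles of a single polynomial $F$. From now on $f=\Phi'$ and $f_\pm=\varphi_\pm'$. Put
$$G(u)=2\int_0^ufp'\,du-f(u)p(u).$$
If the upper limit of $\int_0^uf_+^2\,du$ moves so as to keep its height fixed, then the $\delta$-derivative of this integral at $\delta=0$ is $G(u)$.

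### 5.1 Six cycles in degree six

Take
$$\Phi=u^3/3-3u^2+8u,\qquad f=(u-2)(u-4),\qquad p=u^{5/2}-\sigma u^{3/2}.$$
This is the polynomial in (a) with $x$ replaced by $x/\sqrt2$, a change that only rescales $\varepsilon$, $\lambda$ and time. The profile $\Phi$ has one well, with window $[16/3,20/3]$ and hidden interval $[1,4]$. For $\varphi_\pm$, the left end of the hidden interval moves by $\pm\delta(p(4)-p(1))/f(1)+O(\delta^2)$. Hence, as $\delta\to0$,
$$\frac{J(y)}{2\delta}\to\begin{cases}G(u),&y=\Phi(u),\ 0<u<1,\\ K_1:=G(1)+f(1)p(4),&y=6,\\ K_1-G(4)+G(u),&y=\Phi(u),\ u>5.\end{cases}$$

At $\sigma=0$ we have $63G=u^{5/2}(7u^2-162u+504)$. This gives
$$63K_1=6397,\quad 63(K_1-G(4))=7421,\quad 63G(5)=-3275\sqrt5>-7324,\quad 63G(9)=-94041.$$
So the third limit is positive just above $u=5$, negative at $u=9$, and positive at a large $u$. These signs and $K_1>0$ persist for small $\sigma>0$. For such $\sigma$ we also have $G\sim-8\sigma u^{3/2}<0$ near $0$.

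Finally, $p(2)>0$. So the height $20/3$ is inside the window of $\varphi_+$ and above that of $\varphi_-$. Therefore $J(20/3)\to-\int_4^5f^2\,du<0$.

For small $\delta$ we have found the following signs.

| height | near $0$ | $6$ | $20/3$ | slightly above $20/3$ | $\Phi(9)$ | large |
|---|---|---|---|---|---|---|
| sign of $J$ | $-$ | $+$ | $-$ | $+$ | $-$ | $+$ |

Proposition 8 proves (a). ∎

### 5.2 A pair of wells with seven sign changes

The cubic $U^3-3U$ has window $[-2,2]$ and hidden interval $[-2,1]$. Let $U(Y)$ be its inverse for $|Y|>2$, and put $I(U)=\int_0^U(v^2-1)^2dv$. Up to an additive constant and the factor $9$, its function $V^*$ is
$$S(Y)=\begin{cases}I(U(Y)),&Y<-2,\\-46/15,&|Y|<2,\\ I(U(Y))-54/15,&Y>2.\end{cases}$$
It jumps up by $38/15$ at $Y=2$. Outside the window, $S'=(U^2-1)/3$.

For $U^3-3\omega^2U$ the corresponding function is $S_\omega(Y)=\omega^5S(Y/\omega^3)$. It tends to $Y^{5/3}/5$ locally uniformly as $\omega\to0$. For fixed $\omega$ and large $|Y|$, it equals $Y^{5/3}/5+\omega^2Y/3+O(|Y|^{1/3})$.

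Consider the pair of cubics
$$U^3-3\omega^2U-6-2\omega^3,\qquad U^3-3U, \tag{19}$$
and the corresponding difference $E_\omega(Y)=S_\omega(Y+6+2\omega^3)-S(Y)$.

**Lemma 9.** *There are $\omega\in(0,1)$ and a constant $c$ such that $E_\omega-c$ has signs $+,-,+,-,+,-,+,-$ at eight increasing heights. The first, fourth, seventh and eighth heights lie outside both windows.*

*Proof.* In the limit $\omega=0$, put $c_0=E_0(-6)=46/15+\int_2^6S'\,dY$. For $2<Y\le6$ we have $2<U<2.4$, so $1<S'<1.587$. Thus $7.06<c_0<9.42$. Moreover,
$$E_0(-3)<6,\qquad E_0(2^-)=\tfrac{142}{15}>9.46,\qquad E_0(2^+)=\tfrac{104}{15}<7,\qquad E_0(18)=\tfrac{24^{5/3}}5-30>9.8.$$

For small $\omega>0$, $E_\omega$ jumps upward at $-6$, and both one-sided values are close to $c_0$. Choose $c$ strictly between them. At infinity, $E_\omega=(\omega^2-1)Y/3+O(|Y|^{2/3})$.

The eight heights are: a large negative one; one just below and one just above $-6$; $-3$; one just below and one just above $2$; $18$; and a large positive one. ∎

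### 5.3 Placing $k$ such pairs

For $0=u_0<u_1<\dots<u_k$, put $g=\prod_{i=1}^k(u-u_i)$ and $f=g^2$. Let $\mathcal V$ be the space of functions $u^{3/2}\cdot(\text{polynomial of degree}\le2k)$.

**Lemma 10.** *The $2k$ functionals $p\mapsto p(u_i)$ and $p\mapsto\int_0^{u_i}fp'\,du$, for $1\le i\le k$, are independent on $\mathcal V$. The $u_i$ can be chosen so that the generator $p$ of their common kernel, taken with positive leading coefficient, has $p'(u_i)>0$ for $1\le i\le k$.*

*Proof.* An element of the kernel has the form $p=gw$, where $w'/\sqrt u$ is a polynomial of degree at most $k$. Integration by parts turns the remaining conditions into
$$\int_{u_{i-1}}^{u_i}g^3w'\,du=0\qquad(1\le i\le k).$$
So if $p\ne0$, then $w'$ changes sign in each of these intervals. Up to a factor, $w'=\sqrt u\prod(u-\xi_i)$ with $u_{i-1}<\xi_i<u_i$. Every nonzero element of the kernel thus has full degree. Hence the kernel has dimension one, which proves independence.

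For the signs we use induction, starting from $k=0$. Add a root $u_{k+1}=\Lambda$ and let $\Lambda\to\infty$. Scaling the last condition by $\Lambda$ shows that $\xi_{k+1}/\Lambda\to\xi$, where
$$\int_0^1z^{4k+1/2}(1-z)^3(z-\xi)\,dz=0,\qquad\text{that is,}\qquad \xi=\frac{k+3/8}{k+11/8}.$$
By uniqueness, $\xi_1,\dots,\xi_k$ tend to their previous values. On bounded sets, both $g$ and $w$ acquire an asymptotically constant negative factor. So the old signs of $p'(u_i)=g'(u_i)w(u_i)$ persist. Finally $g'(\Lambda)>0$, and
$$\Lambda^{-k-5/2}w(\Lambda)\to\int_0^1z^{k+1/2}(z-\xi)\,dz>0,$$
because $\xi<(k+3/2)/(k+5/2)$. ∎

Fix these $u_i$. Since $G'=fp'-f'p$ has positive leading coefficient, there is $u_*>u_k$ with $G(u_*)>0$.

We now allow $f=(1+\gamma u)g^2$, where $\gamma$ is zero or is fixed, small and positive. By continuity, the functionals stay independent, and their kernel contains a $p$ with all $p'(u_i)>0$ and $G(u_*)>0$.

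With $\omega$ from Lemma 9, define $k_i=f''(u_i)/2>0$ and
$$\theta_i=\Big(\frac{2p'(u_i)}{k_i(1-\omega^2)}\Big)^{1/2},\qquad \nu_i=\frac{\theta_i^2(1+\omega^2)}2,\qquad \pi_i=-\frac{k_i\theta_i^3(3+\omega^3)}3.$$
For small $\rho>0$ put
$$f_\rho=(1+\gamma u)\prod_i\big((u-u_i)^2-\rho^2\nu_i\big),\qquad \Phi_\rho=\int_0^uf_\rho\,du,\qquad \varphi_\pm=\Phi_\rho\pm\rho^2p_\rho.$$
Here $p_\rho\in\mathcal V$ is chosen so that $p_\rho\to p$ and
$$p_\rho(u_i)=\rho\pi_i,\qquad \int_0^{u_i}f_\rho p_\rho'\,du=\rho^3c_i.$$
By independence, this is possible for any prescribed constants $c_i$.

Set $u=u_i+\rho\theta_iU$. Then
$$\frac{\varphi_\pm(u)-\Phi_\rho(u_i)+\rho^3\pi_i}{k_i\theta_i^3\rho^3/3}$$
converges, in $C^2$ on compact sets, to the first cubic in (19) for $+$ and to the second for $-$. On any fixed interval $[0,T]$, both profiles have positive derivative outside $O(\rho)$-neighborhoods of the $u_i$. So both are simple, with $k$ wells each.

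At a fixed rescaled height $Y$ near the $i$th well, other than an end of a window, $J$ is the sum of three terms:

- the integral $\int_0^{u_i}(f_+^2-f_-^2)\,du=4\rho^5c_i$;
- the contribution of the hidden intervals of earlier wells, which is $\rho^5(d_i+o(1))$ with $d_i$ independent of $c_1,\dots,c_k$;
- the local contribution $k_i^2\theta_i^5\rho^5(E_\omega(Y)+o(1))$.

Choose $c_i$ so that $4c_i+d_i=-k_i^2\theta_i^5c$. By Lemma 9, each well then supplies eight heights at which $J$ has signs $+,-,\dots,+,-$. In addition,
$$J(\Phi(u_*))=2\rho^2G(u_*)+o(\rho^2)>0.$$
For small fixed $\rho$ we thus have $8k+1$ heights with alternating signs. When $\gamma=0$, the degree of $F$ is $4k+3$. Proposition 8 proves (b). ∎

### 5.4 Using the sign changes twice

Take $\gamma>0$ in the last construction. Fix $\rho$ small and call the profiles $\varphi_\pm^0$. Since $p'/f$ is now bounded at infinity, both profiles increase everywhere beyond their last well. They have the form $Cu^j+O(u^{j-1/2})$, where $j=2k+2$ and $C>0$.

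Fix the $8k+1$ pairs of heights $(y_i,y_i')$ from the proof of Proposition 8. By Lemma 9, they have an alternating subsequence of length $4k+1$ that lies outside all windows and includes the highest pair. Call these pairs *marked*.

**The barrier.** For large $\Lambda$, write $z=u/\Lambda$ and put
$$\varphi_\pm=\varphi_\pm^0+C\Lambda^j\big[-z^{j+1}\pm\pi(z)\big],\qquad \pi(z)=\beta_1z^{j+1/2}+\beta_2z^{j+3/2},$$
with $\beta=(\beta_1,\beta_2)$ small. The corresponding polynomial $F$ has degree at most $4k+7$.

On bounded $u$-intervals, $\varphi_\pm\to\varphi_\pm^0$ as $\Lambda\to\infty$. On the large scale, $\varphi_\pm/(C\Lambda^j)\to\psi\pm\pi$, where $\psi=z^j-z^{j+1}$. So after its last well, each profile rises to a nondegenerate maximum $s_\pm$ near $z_0=j/(j+1)$. It then descends to a simple zero $T_\pm$ near $z=1$.

We impose the two conditions
$$\varphi_+(s_+)=\varphi_-(s_-),\qquad \int_{s_+}^{T_+}f_+^2\,du=\int_{s_-}^{T_-}f_-^2\,du=:R_0. \tag{20}$$
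After rescaling, they are smooth in $(\beta,\Lambda^{-1/2})$ and hold at $(0,0)$. Their linearizations in $\beta$ are
$$\pi(z_0)=0,\qquad \int_{z_0}^1(\psi'\pi'-\psi''\pi)\,dz=0.$$
The first makes $\pi/\psi'$ a constant multiple of $z^{3/2}$. The second integrand is $\psi'^2(\pi/\psi')'$, so that multiple is zero. The linearization is therefore invertible. By the implicit function theorem, (20) has a solution $\beta(\Lambda)\to0$.

Let $t$ be the point of height $y$ on the final descending branch. There $A$ decreases and $R$ increases with $t$. Let $V_\pm$ be the function $V$ of the profile up to its barrier. For bounded $y$,
$$A_\pm(t)=V_\pm(y),\qquad R_\pm(t)=R_0-C\Lambda^{j-1}(y+o(1)). \tag{21}$$
The second formula follows from $dR_\pm/dy=f_\pm(t)$ and $\psi'(1)=-1$.

Fix $\Lambda$ so large that all the signs of $V_+^*(y_i)-V_-^*(y_i')$ persist. By (21), we may also require that, for each marked pair of heights on the descending branches, $R_+-R_-$ has the sign of $y_i'-y_i$. Choose points $s_\pm'$ on these branches at small positive heights, below all the $y_i$ and $y_i'$. The sign of $A_+(s_+')-A_-(s_-')$ can be prescribed freely.

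**Tuning two parameters.** Add a term $ex$ to $F$, and let $(e,\beta_1)$ range over the rectangle $|e|\le K\varepsilon$, $|\beta_1-\beta_1(\Lambda)|\le\eta$. Take $\eta$ small and then $\varepsilon$ small.

By Lemma 7, $a_+(s_+)-a_-(s_-)$ has opposite signs on the two sides $e=\pm K\varepsilon$. The difference of the barrier heights increases strictly with $\beta_1$. So, by the upper-branch form of (17), $b_+(s_+')-b_-(s_-')$ has opposite signs on the other two sides. The Poincaré–Miranda theorem gives a point of the rectangle at which
$$a_+(s_+)=a_-(s_-),\qquad b_+(s_+')=b_-(s_-'). \tag{22}$$
Letting $\eta\to0$ slowly with $\varepsilon$, we obtain a family $F_\varepsilon\to F$ that satisfies (22) and the assumptions of Lemma 6.

**Counting.** We list pairs of peaks in order of increasing $t_+$.

1. Take the $8k+1$ pairs of smallest roots at the heights $(y_i,y_i')$. As in Proposition 8, they have the signs of $J(y_i)$. The last one is positive.

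2. Take the $4k+1$ pairs on the descending branches at the marked heights, from highest to lowest. Suppose $J(y_i)>0$. Then $A_+>A_-$ and $R_+>R_-$ at this pair. The peaks lie after $s_\pm$, so Lemma 6 and (22) give $a_+<a_-$. They lie before $s_\pm'$, so likewise $b_+>b_-$. The case $J(y_i)<0$ is symmetric. These pairs therefore have the signs of $-J(y_i)$. They alternate, and the first one is negative.

3. Take the pair $(s_+',s_-')$. Here $b_+=b_-$, and the sign of the pair is that of $A_-(s_-')-A_+(s_+')$. We prescribe it so that the alternation continues.

This gives $12k+3$ pairs with alternating signs. By (P), there are at least $12k+2$ limit cycles. The bound persists after adding a small term of any degree $n\ge4k+7$. This proves (c). ∎
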